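\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\Gn}{\mathbb{G}_n}
\newcommand{\hth}{\widehat\theta_n}
\newcommand{\tth}{\widetilde\theta_n}
\newcommand{\bth}{\bar\theta_n}
\newcommand{\es}{\widetilde\ell_0}
\newcommand{\ei}{\widetilde I_0}
\newcommand{\lik}{\mathit{lik}}
\newcommand{\pl}{\mathit{pl}}
\newcommand{\inta}{\mathit{int}}
\newcommand{\intb}{\widetilde{\mathit{int}}}

\title{Why Do a Few Iterations Suffice in Semiparametric Estimation?\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Efficient estimates in semiparametric models are often computed by Newton--Raphson iterations on a profile likelihood. Cheng (2010) bounded the error of the $k$-th iterate and deduced a number of iterations that guarantees efficiency. We give short, self-contained proofs of both main theorems of that paper, under the same conditions. The key step is a Lipschitz bound for the difference between the log-profile likelihood and its quadratic approximation. It replaces the second order expansions and the three-stage optimization of step sizes in the original argument. The same proofs show that (a) the limiting accuracy $n^{-r-1/4}$, where $n^{-r}$ is the rate of the nuisance estimate, improves to $n^{-2r}$ with other step sizes; (b) the sufficient number of iterations then depends only on the rate of the initial estimate; (c) under regularization, a numerical Hessian admits the same iteration count as the exact one.
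\end{abstract}

\section{Introduction}

Consider a model with a parameter of interest $\theta\in\Theta\subset\mathbb{R}^d$ and an infinite-dimensional nuisance parameter $\eta\in\mathcal H$. Given a nuisance estimate $\widehat\eta(\theta)$ for each $\theta$, one estimates $\theta$ by the maximizer $\hth$ of
\[
\widehat S_n(\theta)=\log\lik_n(\theta,\widehat\eta(\theta)),
\]
where $\lik_n$ is the likelihood of $n$ observations. In practice one starts from an initial estimate $\hth^{(0)}$ and stops after $k$ Newton--Raphson (NR) updates, at $\hth^{(k)}$. The iterate inherits the efficiency of $\hth$ as soon as $\|\hth^{(k)}-\hth\|=o_P(n^{-1/2})$.

Cheng \cite{c10}, continuing \cite{c07}, gave explicit values of $k$ for which this happens. The first main theorem of \cite{c10}, its Theorem~2, concerns the profile likelihood, which need not be smooth and is differentiated numerically. The second, its Theorem~3, concerns a smooth, regularized $\widehat S_n$. The proof of the first imports three results of Cheng and Kosorok \cite{ck08b}: a linear expansion of $\hth$, and quadratic expansions of $\widehat S_n$ about the true value and about $\hth$. A difference quotient is then estimated by subtracting two expansions. Their remainders do not cancel, and they are divided by the step size. This produces many competing error terms, which are minimized separately in three regimes.

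The purpose of this paper is to prove both theorems more simply. We compare the profile likelihood at two nearby points directly, so that the remainder is proportional to the distance between them (Lemma~\ref{lip}). The step size then cancels from the remainder of the numerical score. One NR update obeys a single three-term bound (Lemma~\ref{step}), and the first theorem follows by induction. Lemma~\ref{lip} needs one Taylor expansion, and it also yields the linear expansion of $\hth$, so none of the three imported results is assumed. For the second theorem, we compare the numerical Hessian with the exact Hessian instead of with its limit. This removes the nuisance rate from the recursion. In both cases the shorter proof also gives sharper bounds.

The tools have well-known sources. Bounding a profile likelihood along a least favorable submodel is the method of Murphy and van der Vaart \cite{mv99,mv00}. The estimates of empirical derivatives in our proof of Lemma~\ref{lip} are the second order no-bias calculations of \cite{ck08a,ck08b}, which we carry out in full. Our contribution is to apply these to an arbitrary pair of points and to keep their distance as a factor. In a related spirit, but without least favorable submodels, Andresen and Spokoiny \cite{as14} sharpen profile expansions by approximating the gradient of the likelihood instead of its value. Locating a maximizer from quadratic growth and a Lipschitz perturbation is standard in optimization \cite{bs00}. So is the error analysis of a finite-difference Newton step \cite{ds83}. See Robinson \cite{r88} for the stochastic order of NR iterates, and \cite{hmn15} for step sizes in extremum estimation.

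Section~\ref{prelim} fixes the setting. Section~\ref{mle} treats the profile likelihood and Section~\ref{reg} treats regularized estimation. Our Theorems 1--3 are numbered as in the arXiv version of \cite{c10}, to which all comparisons refer. The Appendix contains the conditions on the submodel and the proofs.

\section{Preliminary}\label{prelim}

The observations $X_1,\dots,X_n$ are i.i.d.\ with law $P$ and parameter $(\theta_0,\eta_0)$, where $\theta_0$ is interior to $\Theta$. We write $Pf$ for the expectation of $f$, $\Pn$ for the empirical measure, and $\Gn=\sqrt n(\Pn-P)$.

Let $\dot\ell_0$ be the ordinary score for $\theta$. Subtracting from it its orthogonal projection on the closed span of the nuisance scores gives the efficient score $\es$. Its covariance matrix $\ei$ is the efficient information. A least favorable submodel $t\mapsto\lik(t,\eta_*(t))$ satisfies $\eta_*(\theta_0)=\eta_0$ and
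\begin{equation}\label{lfs}
\frac{\partial}{\partial t}\Big|_{t=\theta_0}\log\lik(t,\eta_*(t))=\es,\qquad
P\,\frac{\partial^2}{\partial t^2}\Big|_{t=\theta_0}\log\lik(t,\eta_*(t))=-\ei .
\end{equation}
This is the standing framework of \cite{c10}. The second derivative in (\ref{lfs}) is taken to be square integrable. In Section~\ref{mle} that follows from Condition M4. In Section~\ref{reg} it is needed only for (\ref{regexp}), and it is implicit in \cite{c10}, whose Lemma~A.3 applies the central limit theorem to this derivative.

An estimate is $n^\psi$-consistent if it equals $\theta_0+O_P(n^{-\psi})$. For a random $R_n\geq0$, the notation $Y_n=O_P(R_n)$ means that $\|Y_n\|\le C_nR_n$ with probability tending to one, for some $C_n=O_P(1)$. We write $a_n\asymp b_n$ if $a_n/b_n$ stays between two positive constants, and $v_1,\dots,v_d$ for the standard basis. As in \cite{c10},
\[
\inta[x]=\min\{j\in\mathbb Z_{\ge0}:j\ge x\},\qquad
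\intb[x]=\min\{j\in\mathbb Z_{\ge0}:j>x\}.
\]
The index $k$ is fixed as $n\to\infty$. The proofs show that each iterate is well defined with probability tending to one.

\section{Semiparametric Maximum Likelihood Estimation}\label{mle}

Here $\widehat\eta(\theta)$ maximizes $\lik_n(\theta,\cdot)$ over $\mathcal H$, so that $\widehat S_n$ is the log-profile likelihood $\log\pl_n$. Put $L_n=n^{-1}\log\pl_n$. The hypotheses are those of \cite{c10}: Conditions M1--M4, recalled in the Appendix, and, for some $1/4<r\le1/2$,
\begin{equation}\label{rate}
\|\widehat\eta(\tth)-\eta_0\|=O_P(\|\tth-\theta_0\|\vee n^{-r})
\quad\text{for every consistent }\tth .
\end{equation}
We split $L_n$ into a quadratic and a remainder:
\[
L_n=Q_n+D_n,\qquad
Q_n(\theta)=(\theta-\theta_0)'\Pn\es-\tfrac12(\theta-\theta_0)'\ei(\theta-\theta_0).
\]
The next lemma is the only property of the profile likelihood that we use.

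\begin{lemma}\label{lip}
Assume M1--M4 and (\ref{rate}). Let $a_n$ and $b_n$ tend to $\theta_0$ in probability, and put $\rho_n=\|a_n-\theta_0\|\vee\|b_n-\theta_0\|\vee n^{-r}$. Then
\[
D_n(b_n)-D_n(a_n)=O_P\big(\rho_n^2\,\|b_n-a_n\|\big).
\]
\end{lemma}

Applying it to the maximizers of $Q_n$ and $L_n$ recovers the linear expansion of \cite{ck08b}.

\begin{theorem}\label{lin}
Assume M1--M4 and (\ref{rate}), with $\hth$ consistent and $\ei$ nonsingular. Then
\[
\hth=\theta_0+\ei^{-1}\Pn\es+O_P(n^{-2r}).
\]
\end{theorem}

For step sizes $s,t>0$, the numerical score and information are
\begin{align*}
[\widehat\ell_n(\theta,s)]_i&=\frac{L_n(\theta+sv_i)-L_n(\theta)}{s},\\
[\widehat I_n(\theta,t)]_{ij}&=-\frac{L_n(\theta+tv_i+tv_j)-L_n(\theta+tv_i)-L_n(\theta+tv_j)+L_n(\theta)}{t^2}.
\end{align*}
The NR update and the $k$-step estimate are
\begin{equation}\label{iter}
T_n(\theta;s,t)=\theta+\widehat I_n(\theta,t)^{-1}\widehat\ell_n(\theta,s),\qquad
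\hth^{(k)}=T_n\big(\hth^{(k-1)};s_n^{(k-1)},t_n^{(k-1)}\big).
\end{equation}

\begin{lemma}\label{step}
Under the conditions of Theorem~\ref{lin}, let $\tth$ be an estimate and $e_n=\|\tth-\hth\|$. If $s_n,t_n>0$ are $o_P(1)$ and $e_n\vee n^{-r}=O_P(t_n)$, then
\[
\|T_n(\tth;s_n,t_n)-\hth\|=O_P(s_n+t_ne_n+n^{-2r}).
\]
\end{lemma}

The lemma puts no lower bound on $s_n$. To state the first main theorem, set
\begin{equation}\label{rec}
r_0=\psi,\qquad r_k=\min\Big\{\frac{3r_{k-1}}2,\ r+\frac{r_{k-1}}2,\ r+\frac14\Big\},
\end{equation}
and choose
\begin{equation}\label{sizes}
s_n^{(k-1)}\asymp n^{-r_k},\qquad t_n^{(k-1)}\asymp n^{-r_{k-1}/2}.
\end{equation}
The minimum in (\ref{rec}) is its first, second or third entry according as $r_{k-1}<r$, $r\le r_{k-1}<1/2$ or $r_{k-1}\ge1/2$. Hence (\ref{sizes}) is exactly the three-stage prescription of \cite[Lemma~1]{c10}. For the closed form of $r_k$, define
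\[
K_1=\inta\Big[\frac{\log(r/\psi)}{\log(3/2)}\Big],\quad
\widetilde S_1=\psi(3/2)^{K_1},\quad
\kappa=\log_2\frac{2r-\widetilde S_1}{2r-1/2},\quad
\widetilde K_2=\inta[\kappa].
\]
For $0<\psi\le1/2$ we have $\widetilde S_1\le\psi\vee(3r/2)<2r$, so $\kappa$ is well defined. Let
\[
S(\psi,r,k)=
\begin{cases}
\psi(3/2)^k, & k\le K_1,\\
2r-2^{K_1-k}(2r-\widetilde S_1), & K_1<k\le K_1+\widetilde K_2,\\
r+1/4, & k>K_1+\widetilde K_2.
\end{cases}
\]
The middle range is empty when $\widetilde S_1\ge1/2$, a case displayed separately in \cite{c10}.

\begin{theorem}[Cheng]\label{main1}
Under the conditions of Theorem~\ref{lin}, let $\hth^{(0)}$ be $n^\psi$-consistent with $0<\psi\le1/2$, and run (\ref{iter}) with the step sizes (\ref{sizes}). Then
\[
\|\hth^{(k)}-\hth\|=O_P\big(n^{-S(\psi,r,k)}\big),
\]
where $S(\psi,r,k)=r_k$ increases from $\psi$ to $r+1/4$. In particular, $\|\hth^{(k^*)}-\hth\|=o_P(n^{-1/2})$ for $k^*=K_1+\intb[\kappa]$.
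\end{theorem}

Lemma~\ref{step} also suggests better step sizes. Put
\[
k^\circ=\intb\big[\log_2\{1/(2\psi)\}\big].
\]

\begin{corollary}\label{fast}
In Theorem~\ref{main1}, replace (\ref{sizes}) by $0<s_n^{(k-1)}=O(n^{-2r})$ and $t_n^{(k-1)}\asymp n^{-\min\{2^{k-1}\psi,\,r\}}$. Then
\[
\|\hth^{(k)}-\hth\|=O_P\big(n^{-\min\{2^k\psi,\,2r\}}\big),
\]
which is $o_P(n^{-1/2})$ for $k\ge k^\circ$.
\end{corollary}

\begin{remark}
The discussion after Theorem~2 of \cite{c10} describes $n^{-r-1/4}$ as unimprovable under M1--M4. Since $2r>r+1/4$, Corollary~\ref{fast} shows that this limit comes from the step sizes (\ref{sizes}) and not from the model.
\end{remark}

\medskip\noindent{\it Example 1: Cox Model under Current Status Data.}
The conditions are verified for this model in \cite{ck08b}, with $r=1/3$. Table~1 lists the successive error exponents. Efficiency is guaranteed from the first exponent above $1/2$.

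\begin{center}
Table 1. {\it Error exponents for $k=1,2,\dots$ when $r=1/3$}\\[4pt]
\begin{tabular}{lccc}
\hline\hline
 & $\psi=1/2$ & $\psi=1/3$ & $\psi=1/4$\\ \hline
Theorem~\ref{main1} & $7/12$ & $1/2,\ 7/12$ & $3/8,\ 25/48,\ 7/12$\\
Corollary~\ref{fast} & $2/3$ & $2/3$ & $1/2,\ 2/3$\\ \hline
\end{tabular}
\end{center}

\section{Semiparametric Estimation under Regularization}\label{reg}

Now let $\widehat\eta(\theta)$ be a regularized estimate, such as a kernel estimate, for which $\widehat S_n$ is three times differentiable. Put $S_n(\theta)=n\Pn\log\lik(\theta,\eta_*(\theta))$, and denote derivatives by superscripts. Condition G of \cite{c10} is the following.
\begin{itemize}
\item[G.] For some $1/4<g\le1/2$ and some neighborhood $\mathcal N$ of $\theta_0$,
\begin{align}
n^{-1}\|\widehat S_n^{(1)}(\theta_0)-S_n^{(1)}(\theta_0)\|&=O_P(n^{-2g}),\label{g1}\\
\sup_{\theta\in\mathcal N}n^{-1}\|\widehat S_n^{(2)}(\theta)-S_n^{(2)}(\theta)\|&=O_P(n^{-g}),\label{g2}\\
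\sup_{\theta\in\mathcal N}n^{-1}\|\widehat S_n^{(3)}(\theta)\|&=O_P(1).\label{g3}
\end{align}
\end{itemize}
With $\widehat\ell_n=\widehat S_n^{(1)}/n$, the iteration is
\begin{equation}\label{iter2}
\hth^{(k)}=\hth^{(k-1)}+\widehat I_n(\hth^{(k-1)})^{-1}\widehat\ell_n(\hth^{(k-1)}).
\end{equation}
Construction I takes $\widehat I_n=-\widehat S_n^{(2)}/n$. Construction II fixes real numbers $t_1<t_2$ and takes
\begin{equation}\label{numhess}
[\widehat I_n(\theta)]_{ij}=-\frac{[\widehat\ell_n(\theta+n^{-1/2}t_2v_j)-\widehat\ell_n(\theta+n^{-1/2}t_1v_j)]_i}{n^{-1/2}(t_2-t_1)}.
\end{equation}
For $1/2-g<\psi\le1/2$, put $\nu=\log_2\{g/(\psi+g-1/2)\}$, $m=\inta[\nu]$ and
\[
R(\psi,g,k)=
\begin{cases}
1/2-g+2^k(\psi+g-1/2), & k\le m,\\
R(\psi,g,m)+(k-m)g, & k>m.
\end{cases}
\]
The following is the second main theorem of \cite{c10}, strengthened by its last sentence.

\begin{theorem}\label{main2}
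Assume Condition G, with $\hth$ consistent and $\ei$ nonsingular. Then
\begin{equation}\label{regexp}
\hth=\theta_0+\ei^{-1}\Pn\es+O_P(n^{-2g}).
\end{equation}
If $\hth^{(0)}$ is $n^\psi$-consistent with $1/2-g<\psi\le1/2$, the iterates (\ref{iter2}) satisfy
\[
\|\hth^{(k)}-\hth\|=
\begin{cases}
O_P(n^{-2^k\psi}) & \text{under Construction I},\\
O_P(n^{-R(\psi,g,k)}) & \text{under Construction II}.
\end{cases}
\]
Both exponents increase from $\psi$ to infinity, and $\|\hth^{(k^*)}-\hth\|=o_P(n^{-1/2})$ for $k^*=k^\circ$ and $k^*=\intb[\nu]$, respectively. Moreover, the assertions about the iterates hold with $g$ replaced by $1/2$, so that $k^\circ$ iterations suffice under either construction for every $0<\psi\le1/2$.
\end{theorem}

\medskip\noindent{\it Example 2: Conditionally Exponential Models.}
The kernel estimate in Table~3 of \cite{c10} has $g=151/600$. Table~2 compares the sufficient numbers of iterations for the same algorithm. In particular, the eight iterations reported there for $\psi=1/4$ can be reduced to two.

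\begin{center}
Table 2. {\it Sufficient iterations under Construction II when $g=151/600$}\\[4pt]
\begin{tabular}{lccc}
\hline\hline
 & $\psi=1/2$ & $\psi=1/3$ & $\psi=1/4$\\ \hline
$k^*$ of \cite{c10} & 1 & 2 & 8\\
$k^\circ$ & 1 & 1 & 2\\ \hline
\end{tabular}
\end{center}

\bigskip
\centerline{\Large\bf APPENDIX}
\setcounter{subsection}{0}
\renewcommand{\thesubsection}{A.\arabic{subsection}}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\subsection{Conditions M1--M4}

Through each $(\theta,\eta)$ passes a curve $t\mapsto\eta_*(t;\theta,\eta)\in\mathcal H$ with $\eta_*(\theta;\theta,\eta)=\eta$. The curve through $(\theta_0,\eta_0)$ is least favorable in the sense of (\ref{lfs}). Put
\[
\ell(t,\theta,\eta)=\log\lik(t,\eta_*(t;\theta,\eta)).
\]
Let $\dot\ell,\ddot\ell,\ell^{(3)}$ be its derivatives in $t$, and let $\ell_\theta$ and $\ell_{t,\theta}$ be the derivatives of $\ell$ and $\dot\ell$ in $\theta$. The conditions refer to a neighborhood $V$ of $(\theta_0,\theta_0,\eta_0)$.
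\begin{itemize}
\item[M1.] The derivatives of $\ell$ in $(t,\theta)$ up to order three have an integrable envelope $F$ on $V$. The maps $\eta\mapsto\ddot\ell(\theta_0,\theta_0,\eta)$ and $\eta\mapsto\ell_{t,\theta}(\theta_0,\theta_0,\eta)$ have bounded Fr\'echet derivatives near $\eta_0$.
\item[M2.] $P\dot\ell(\theta_0,\theta_0,\eta)=O(\|\eta-\eta_0\|^2)$ for $\eta$ near $\eta_0$.
\item[M3.] For every consistent $\tth$,
\[
\Gn\{\dot\ell(\theta_0,\theta_0,\widehat\eta(\tth))-\es\}=O_P\big(n^{1/2-2r}\vee n^{1/2-r}\|\tth-\theta_0\|\big).
\]
\item[M4.] Indexed by $V$, the functions $\ddot\ell$ and $\ell_{t,\theta}$ form $P$-Donsker classes, and the functions $\ell^{(3)}$ form a $P$-Glivenko--Cantelli class.
\end{itemize}

We record a standard consequence; compare \cite[Section~2.3]{ck08b}. Differentiating $\ell(\theta,\theta,\eta_0)=\log\lik(\theta,\eta_0)$ shows that $\ell_\theta=\dot\ell_0-\es$ at $(\theta_0,\theta_0,\eta_0)$, and this is orthogonal to $\es$. The information identity for the submodel indexed by $(t,\theta)$ therefore gives $P\ell_{t,\theta}=-P\es\ell_\theta'=0$ at that point. Together with (\ref{lfs}) and the second part of M1, this yields
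\begin{equation}\label{means}
P\ddot\ell(\theta_0,\theta_0,\eta)=-\ei+O(\|\eta-\eta_0\|),\qquad
P\ell_{t,\theta}(\theta_0,\theta_0,\eta)=O(\|\eta-\eta_0\|).
\end{equation}

\begin{remark}
This use of the information identity needs no extra assumption. Let $\lambda(u)$ be the log-likelihood ratio of that submodel at $(t,\theta)=(\theta_0,\theta_0)+u$. Since $Pe^{\lambda}\le1$, we have $0\le P(e^\lambda-1-\lambda)\le-P\lambda$. Thus $P\lambda$ is maximal at $u=0$, and by M1 it may be differentiated twice under $P$. Replace $u$ by $\epsilon u$, divide by $\epsilon^2$ and let $\epsilon\to0$. Fatou's lemma shows that $-P\{\nabla^2\lambda(0)+\nabla\lambda(0)\nabla\lambda(0)'\}$ is positive semidefinite. Its $(t,t)$ block vanishes by (\ref{lfs}), hence so does its $(t,\theta)$ block.
\end{remark}

\subsection{Proof of Lemma~\ref{lip}}

Translate so that $\theta_0=0$, and drop the index $n$ from $a_n,b_n,\rho_n$. Put $\eta=\widehat\eta(a)$, so that $\|\eta-\eta_0\|=O_P(\rho)$ by (\ref{rate}). With probability tending to one, $(t,\theta,\eta)\in V$ whenever $\|t\|\vee\|\theta\|\le\rho$. Define
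\[
f(t)=\Pn\ell(t,a,\eta)-Q_n(t).
\]
The profile likelihood is a supremum over $\mathcal H$, and at $a$ it is attained by $\eta$. Hence $f\le D_n$ and $f(a)=D_n(a)$, so that
\begin{equation}\label{touch}
D_n(b)-D_n(a)\ \ge\ f(b)-f(a)\ \ge\ -\|b-a\|\sup_{\|t\|\le\rho}\|\nabla f(t)\|.
\end{equation}
It suffices to show that the supremum is $O_P(\rho^2)$, because exchanging $a$ and $b$ then gives the matching upper bound.

Write $\Pn=P+n^{-1/2}\Gn$. By M2, M3 and $P\es=0$,
\[
\Pn\dot\ell(0,0,\eta)=\Pn\es+O_P(\rho^2).
\]
The process $\Gn$ is uniformly $O_P(1)$ over the Donsker classes in M4, and $n^{-1/2}\le\rho$. So (\ref{means}) gives
\[
\Pn\ddot\ell(0,0,\eta)=-\ei+O_P(\rho),\qquad \Pn\ell_{t,\theta}(0,0,\eta)=O_P(\rho).
\]
Expand $\Pn\dot\ell$ in its first two arguments about $(0,0)$. By M1 the Taylor remainder is at most a constant times $\rho^2\Pn F$, and $\Pn F=O_P(1)$. Therefore, uniformly in $\|t\|\le\rho$,
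\begin{align*}
\Pn\dot\ell(t,a,\eta)&=\Pn\dot\ell(0,0,\eta)+\Pn\ddot\ell(0,0,\eta)\,t+\Pn\ell_{t,\theta}(0,0,\eta)\,a+O_P(\rho^2)\\
&=\Pn\es-\ei t+O_P(\rho^2).
\end{align*}
Since $\nabla Q_n(t)=\Pn\es-\ei t$, the supremum in (\ref{touch}) is $O_P(\rho^2)$. \hfill$\Box$

\subsection{Proof of Theorem~\ref{lin}}

The quadratic $Q_n$ is maximized at $\bth=\theta_0+\ei^{-1}\Pn\es=\theta_0+O_P(n^{-1/2})$. Put $\delta=\|\hth-\bth\|=o_P(1)$, and let $c>0$ be the least eigenvalue of $\ei$. The inequality $L_n(\hth)\ge L_n(\bth)$ and Lemma~\ref{lip} give
\[
\tfrac12c\,\delta^2\le Q_n(\bth)-Q_n(\hth)\le D_n(\hth)-D_n(\bth)=O_P(\delta^3+n^{-2r}\delta).
\]
The cubic term is $o_P(1)\delta^2$ and is absorbed on the left. Hence $\delta=O_P(n^{-2r})$. \hfill$\Box$

\subsection{Proof of Lemma~\ref{step}}

Drop the index $n$ from $e_n,s_n,t_n$. By Theorem~\ref{lin}, $\|\tth-\theta_0\|=O_P(e+n^{-1/2})$. We take differences of $Q_n$ and of $D_n$ separately.

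The contribution of $Q_n$ to $\widehat\ell_n(\tth,s)$ is $\ei(\bth-\tth)+O(s)$. That of $D_n$ is $O_P(e^2+s^2+n^{-2r})$, by Lemma~\ref{lip}. Replacing $\bth$ by $\hth$ costs $O_P(n^{-2r})$, so
\[
\widehat\ell_n(\tth,s)=\ei(\hth-\tth)+O_P(s+e^2+n^{-2r}).
\]
The contribution of $Q_n$ to $\widehat I=\widehat I_n(\tth,t)$ is exactly $\ei$. A second difference of $D_n$ consists of two increments over distance $t$, between points within $O_P(t)$ of $\theta_0$. As $n^{-r}=O_P(t)$, each increment is $O_P(t^3)$ by Lemma~\ref{lip}. Thus $\widehat I=\ei+O_P(t)$, and $\widehat I^{-1}=O_P(1)$. Finally, since $e=O_P(t)$,
\begin{align*}
\widehat I\,\{T_n(\tth;s,t)-\hth\}&=\widehat I\,(\tth-\hth)+\widehat\ell_n(\tth,s)\\
&=(\widehat I-\ei)(\tth-\hth)+O_P(s+e^2+n^{-2r})=O_P(s+te+n^{-2r}).
\end{align*}
Multiplying by $\widehat I^{-1}$ proves the lemma. \hfill$\Box$

\subsection{Proofs of Theorem~\ref{main1} and Corollary~\ref{fast}}

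Put $e_k=\|\hth^{(k)}-\hth\|$. By Theorem~\ref{lin}, $e_0=O_P(n^{-\psi})$. Suppose that $e_{k-1}=O_P(n^{-r_{k-1}})$. Because $r_{k-1}\le r+1/4<2r$, both $e_{k-1}$ and $n^{-r}$ are $O_P(n^{-r_{k-1}/2})$. So Lemma~\ref{step} applies to the step sizes (\ref{sizes}), and by (\ref{rec}),
\[
e_k=O_P\big(n^{-r_k}+n^{-3r_{k-1}/2}+n^{-2r}\big)=O_P(n^{-r_k}).
\]

It remains to read off the closed forms. The recursion (\ref{rec}) multiplies $r_k$ by $3/2$ until $r_k\ge r$, which takes $K_1$ steps. It then halves $2r-r_k$ until $r_k\ge1/2$, which takes $\widetilde K_2$ steps. All later terms equal $r+1/4$. Hence $r_k=S(\psi,r,k)$, and this increases to $r+1/4$. The integer $j=\intb[\kappa]$ is $\widetilde K_2$ or $\widetilde K_2+1$. In the first case $r_{K_1+j}=2r-2^{-j}(2r-\widetilde S_1)>1/2$, because $j>\kappa$. In the second case $r_{K_1+j}=r+1/4>1/2$. This proves Theorem~\ref{main1}.

For Corollary~\ref{fast}, write $t=t_n^{(k-1)}$. The claimed bound for $e_{k-1}$ implies $e_{k-1}\vee n^{-r}=O_P(t)$. Lemma~\ref{step} then gives $e_k=O_P(t^2)$, which is the claimed bound for $e_k$. For $k\ge k^\circ$, both $2^k\psi$ and $2r$ exceed $1/2$. \hfill$\Box$

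\subsection{Proof of Theorem~\ref{main2}}

Put $H_n=-\widehat S_n^{(2)}/n$. By (\ref{g3}), $H_n$ is Lipschitz on a ball about $\theta_0$, with constant $O_P(1)$. By (\ref{g2}), (\ref{lfs}) and the central limit theorem, $H_n(\theta_0)=\ei+O_P(n^{-g})$. With probability tending to one $\hth$ is an interior maximizer, so $\widehat\ell_n(\hth)=0$. Taylor's formula therefore gives, for every consistent $\tth$,
\begin{equation}\label{taylor}
\widehat\ell_n(\tth)=H_n(\tth)(\hth-\tth)+O_P(\|\hth-\tth\|^2).
\end{equation}

First take $\tth=\theta_0$, and put $\delta=\|\hth-\theta_0\|=o_P(1)$. By (\ref{g1}) and (\ref{lfs}),
\[
\ei(\hth-\theta_0)=\Pn\es+O_P(n^{-2g}+n^{-g}\delta+\delta^2).
\]
The last two terms are $o_P(1)\delta$, so $\delta=O_P(n^{-1/2})$. Substituting this back proves (\ref{regexp}).

Next, each entry of (\ref{numhess}) is, by the mean value theorem, the same entry of $H_n$ at a point within $O(n^{-1/2})$ of $\theta$. Hence $\widehat I_n(\tth)=H_n(\tth)+O_P(h_n)$, where $h_n=0$ under Construction I and $h_n=n^{-1/2}$ under Construction II. In particular $\widehat I_n(\tth)\to\ei$ in probability. Put $e_k=\|\hth^{(k)}-\hth\|$. If $\tth=\hth^{(k-1)}$ is consistent, (\ref{iter2}) and (\ref{taylor}) give
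\[
\widehat I_n(\tth)(\hth^{(k)}-\hth)=\{\widehat I_n(\tth)-H_n(\tth)\}(\tth-\hth)+O_P(e_{k-1}^2),
\]
and so
\[
e_k=O_P(e_{k-1}^2+h_ne_{k-1}).
\]
Start from $e_0=O_P(n^{-\psi})$, with any $0<\psi\le1/2$. By induction, each update changes the error exponent $x$ to $2x$ under Construction I, and to $x+\min\{x,1/2\}$ under Construction II. This settles Construction I.

Finally, $R(\psi,g,k)$ is below $1/2$ exactly when $k<m$. Its definition thus says that it starts at $\psi$ and evolves by
\[
x\mapsto x+\min\{x,1/2\}-(1/2-g).
\]
Our exponent under Construction II is therefore $R(\psi,1/2,k)$. The map is increasing in $x$ and in $g$, so $R(\psi,1/2,k)\ge R(\psi,g,k)$ whenever $\psi>1/2-g$. By its definition, $R(\psi,g,k)$ increases to infinity and first exceeds $1/2$ at $k=\intb[\nu]$. For $g=1/2$ this index is $k^\circ$. \hfill$\Box$

\end{document}
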